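# A short proof of the Dolbeault–Esteban expansion at the Felli–Schneider bifurcation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Dolbeault and Esteban on the non-symmetric branch for the Caffarelli–Kohn–Nirenberg inequalities. One Taylor expansion, applied to a bounded function, gives both the energy of the branch and its local minimality. The quartic coefficient appears as a product of positive factors, so the technical hypothesis and the positivity hypothesis of the original statements hold for every subcritical exponent.

## 1. Statements and earlier work

Let $d\ge3$ and $\mathcal C=\mathbb R\times\mathbb S^{d-1}\ni(s,\omega)$, with the uniform probability measure on the sphere. For $2<p\le2^*=\frac{2d}{d-2}$, put
$$
n=\frac{2p}{p-2}\ge d,\qquad \gamma=1-\frac1n,\qquad \vartheta=\frac dn,\qquad \mu_0=\frac{4(d-1)}{p^2-4},\qquad \delta=\mu-\mu_0 .
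$$
Here $\mu_0$ is the Felli–Schneider threshold [FS], and $n=d$ only when $p=2^*$. For nonzero $u\in H^1(\mathcal C)$, let
$$
Q_\mu[u]=\frac{\|\nabla u\|_2^2+\mu\|u\|_2^2}{\|u\|_p^2},\qquad 
\tau[u]=\frac{\|\nabla u\|_2^2}{\|u\|_2^2},\qquad \nu[u]=\frac{\|u\|_2^2}{\|u\|_p^2}.
$$
The symmetric solution of $-\Delta u+\mu u=u^{p-1}$ is
$$
U_\mu(s)=\Big(\frac{p\mu}{2\cosh^2\beta s}\Big)^{1/(p-2)},\qquad \beta=\frac{p-2}2\sqrt\mu .
$$
By scaling, $Q_\mu[U_\mu]=\|U_\mu\|_p^{p-2}$ is a constant times $\mu^\gamma$.

The main theorem of [DE], Theorem 2 there, is contained in the following statement.

**Theorem A.** *Let $2<p<2^*$ and*
$$
c=c_{p,d}=\frac{(p+2)(d+2)}{p^3(p-1)\,\mu_0^2\,(n-d)\,G}>0,
$$
*where $G\in[\frac1{n+1},\frac2{n+2}]$ is defined in (7). Let $\varphi=\sqrt d\,\omega_1U_\mu^{p/2}$, let $\psi$ be given by (10), and for $\delta>0$ set*
$$
u_{(\mu)}=U_\mu+\sqrt{c\delta}\,\varphi+c\delta\,\psi .
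$$
*The functions $\varphi,\psi$ are smooth and decay exponentially. As $\delta\downarrow0$,*
$$
Q_\mu[u_{(\mu)}]=Q_\mu[U_\mu]\big(1-k\delta^2+O(\delta^3)\big),\qquad k=\frac{p^2-4}8\,c .
$$
*Moreover, there is a fixed ball $B\subset H^1(\mathcal C)$ centred at $U_{\mu_0}$ such that*
$$
\inf_BQ_\mu=Q_\mu[u_{(\mu)}]+O(\delta^3).
$$

The statement in [DE] allows $p=2^*$, but assumes a hypothesis (H). We show at the end of Section 4 that (H) holds exactly when $p<2^*$, and that $c$ is the constant of [DE]. So no case is lost.

For $0<\theta\le1$, a family of functions indexed by $\mu$ defines a *branch*
$$
\Lambda^\theta(\mu)=\theta\mu-(1-\theta)\tau,\qquad J^\theta(\mu)=\theta^\theta\,\nu\,(\mu+\tau)^\theta .
$$
The next result contains Theorem 3 of [DE], whose alternative follows by restricting to $\theta\in(\vartheta,1]$.

**Theorem B.** *Let $2<p<2^*$ and $\frac1n<\theta\le1$. The symmetric branch, defined by $U_\mu$, is the graph of a function $j(\Lambda)=\mathrm{const}\cdot\Lambda^{\theta-1/n}$. Along the branch defined by $u_{(\mu)}$,*
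$$
\tau'(\mu_0)=\frac{p-2}{p+2}+\frac{2k\mu_0^2}{\gamma^2}.
$$
*Put $\vartheta_2=\tau'(\mu_0)/(1+\tau'(\mu_0))$. Then*
$$
(\Lambda^\theta)'(\mu_0)=\frac{\theta-\vartheta_2}{1-\vartheta_2},\qquad
\log\frac{J^\theta(\mu)}{j(\Lambda^\theta(\mu))}=-\frac{k\gamma\,(\Lambda^\theta)'(\mu_0)}{\theta-1/n}\,\delta^2+O(\delta^3).\tag{1}
$$
*For small $\delta>0$:*

- *if $\theta>\vartheta_2$, the branch is increasing in $\mu$, concave, and below the symmetric branch;*
- *if $\theta<\vartheta_2$, then $(\Lambda^\theta)'(\mu_0)<0$ and the branch is above the symmetric branch.*

For completeness we also prove Theorem 1 of [DE]. Let $\mathsf K_{\rm GN}$ be the best constant in $\|u\|_p^2\le \mathsf K_{\rm GN}\|\nabla u\|_2^{2\vartheta}\|u\|_2^{2-2\vartheta}$ on $\mathbb R^d$, with Lebesgue measure divided by $|\mathbb S^{d-1}|$.

**Theorem C.** *Let $\vartheta<\theta\le1$. Along any family of minimizers of $Q_\mu$, as $\mu\to\infty$,*
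$$
J^\theta\sim\frac{\theta^\theta}{\vartheta^\vartheta\,\mathsf K_{\rm GN}}\Big(\frac{\mu}{1-\vartheta}\Big)^{\theta-\vartheta}\sim\frac{\theta^\theta}{\vartheta^\vartheta\,\mathsf K_{\rm GN}}\Big(\frac{\Lambda^\theta}{\theta-\vartheta}\Big)^{\theta-\vartheta}.
$$

### Earlier proofs

Dolbeault and Esteban use a two-parameter fourth-order expansion and three inhomogeneous Pöschl–Teller equations. They then expand $\tau$ and $\nu$ separately and compute the curvature of the branch. They describe some of the computations as formal. Minimality is obtained order by order among smooth, decaying functions, and $c_{p,d}>0$ is proved on a subinterval of $(2,2^*)$.

Frank and Peteranderl [FP] proved that the quartic coefficient is positive for all $p<2^*$, and made the expansion rigorous in $H^1$ at $\mu=\mu_0$. Their proof solves an inhomogeneous ODE by series and establishes the sign of an infinite series. It also needs a special fourth-order expansion of the $L^p$ norm, which is not $C^4$ for $p<4$. Zhou and Zou [ZZ] rely on the same computation.

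Li and Wei [LW] study how the quartic stability constant depends on $d$. They use approximate conformal profiles with a second-order residual, which is absorbed when $d$ is large. Their explicit upper bound contains the factor $n-d$ and corresponds to $G\le\frac2{n+2}$.

### What is new

The contribution is the proof, which makes three simplifications.

1. The quartic coefficient is given by the exact factorization (8). Its sign follows from the maximum principle for one ODE, which we never solve.
2. The trial function has a third-order residual. Minimality in a full $H^1$ ball then needs only the $C^2$ regularity of the $L^p$ norm.
3. Since $Q_\mu[u]$ is affine in $\mu$, the behaviour of $\tau$ and $\nu$ follows from Theorem A without further integrals. Theorem B reduces to the algebraic identity (15).

The general tools are known. The artificial dimension $n$ and the weighted-sphere viewpoint appear in [DEL, DGZ]. Lemma 1 is the spectral analysis of [FS], reproved here. Section 4 is in the spirit of Lyapunov–Schmidt reduction and of [BE, LW]. The difference-quotient argument in Sections 5 and 6 is Griffiths' lemma from statistical mechanics. The proofs of Theorems A–C assume no result from these papers.

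## 2. Dividing by the symmetric solution

In Sections 2 and 3 we allow $p=2^*$. Set
$$
t=\beta s,\qquad r=\operatorname{sech}t,\qquad z=\tanh t,\qquad \kappa=\frac{n-1}{d-1}.
$$
Let $\langle\cdot\rangle$ be the average for the probability measure proportional to $r^n\,dt\,d\omega$, that is, to $U_\mu^p\,ds\,d\omega$.

Write $u=U_\mu\,v(t,\omega)$. This identifies $H^1(\mathcal C)$, with uniformly equivalent norms for $\mu$ near $\mu_0$, with the Hilbert space $H$ defined by
$$
\|v\|^2=\big\langle r^{-2}(v_t^2+|\nabla_\omega v|^2+v^2)\big\rangle<\infty.
$$
The space $C_c^\infty$ is dense in $H$, which justifies the integrations by parts below. Since $n>2$, bounded functions with bounded gradient belong to $H$.

The equation for $U_\mu$ gives
$$
\int|\nabla u|^2+\mu u^2=\int U_\mu^2\big(\beta^2v_t^2+|\nabla_\omega v|^2\big)+U_\mu^pv^2 .
$$
We have $U_\mu^{p-2}=\frac{p\mu}2r^2$, $\frac{2\beta^2}{p\mu}=\frac{p-2}n$ and $\beta^{-2}=\kappa(1-\delta/\mu)$. Hence
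$$
R_\mu(v):=\frac{Q_\mu[u]}{Q_\mu[U_\mu]}=R(v)-\frac\delta\mu\,T(v),\tag{2}
$$
where, with $E(v)=\langle r^{-2}(v_t^2+\kappa|\nabla_\omega v|^2)\rangle$,
$$
R(v)=\frac{\langle v^2\rangle+\frac{p-2}nE(v)}{\langle|v|^p\rangle^{2/p}},\qquad 
T(v)=\frac{(p-2)\kappa}{n}\,\frac{\langle r^{-2}|\nabla_\omega v|^2\rangle}{\langle|v|^p\rangle^{2/p}} .
$$
The same identity shows that $E(v)+\langle v^2\rangle$ is equivalent to $\|v\|^2$. The functionals $R$ and $T$ do not depend on $\mu$. They are $C^2$ on $H\setminus\{0\}$, by the Sobolev embedding and because $p>2$.

The operator associated with $E$ is
$$
A=-r^{-n}\partial_t\,r^{n-2}\partial_t-\kappa r^{-2}\Delta_\omega=-(1-z^2)\partial_z^2+nz\,\partial_z-\kappa r^{-2}\Delta_\omega .
$$
If $Y_\ell$ is a spherical harmonic of degree $\ell$, then
$$
A(r^mY_\ell)=m(m+n-1)\,r^mY_\ell+\big[\kappa\ell(\ell+d-2)-m(m+n-2)\big]r^{m-2}Y_\ell .\tag{3}
$$
The bracket vanishes for $m=\ell=1$. For $m=\ell=2$ it equals
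$$
\eta:=2d\kappa-2n=\frac{2(n-d)}{d-1}\ge0 .
$$

Let $W$ be the set of $h\in H$ that are orthogonal, with respect to $\langle\cdot\rangle$, to $1,z,r\omega_1,\dots,r\omega_d$.

**Lemma 1.** *There is $c_0>0$ such that $R_\mu''(v)[h,h]\ge2c_0\|h\|^2$ for all $h\in W$, whenever $\|v-1\|$ and $|\delta|$ are small.*

*Proof.* Let $m=m_\ell\ge0$ make the bracket in (3) vanish. Then $m_0=0$, $m_1=1$, and $m_\ell\ge2$ for $\ell\ge2$ because $\eta\ge0$. On functions $r^mP(z)Y_\ell$, the operator $A$ acts by
$$
P\mapsto-(1-z^2)P''+(n+2m)zP'+m(m+n-1)P .
$$
The Gegenbauer polynomials of degree $i=0,1,\dots$ therefore give a complete orthogonal system of eigenfunctions of $A$, all in $H$, with eigenvalues $(m_\ell+i)(m_\ell+i+n-1)$.

The space $W$ is orthogonal to all those with $m_\ell+i<2$. So $E(h)\ge2(n+1)\langle h^2\rangle$ on $W$, and
$$
R''(1)[h,h]=\tfrac{2(p-2)}n\big(E(h)-n\langle h^2\rangle\big)
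$$
is coercive there. The lemma follows by continuity of $R_\mu''(v)$. ∎

## 3. The trial function

Put $x=\sqrt d\,r\omega_1$ and $Y=d\omega_1^2-1$, a spherical harmonic of degree two. Then $x^2=r^2(1+Y)$, and (3) gives
$$
(A-n)x=0,\qquad (A-n)(x^2-2)=(n+2)x^2+\eta Y.\tag{4}
$$
To remove the term $\eta Y$, we choose $g(t)$ with $(A-n)(gY)=Y$. This is the equation
$$
-r^{-n}(r^{n-2}g')'+Vg=1,\qquad V=(2n+\eta)r^{-2}-n\ \ge\ nr^{-2}\ \ge\ n.\tag{5}
$$
Let $g$ be the unique minimizer, among functions of $t$ in $H$, of the coercive and strictly convex functional $\langle r^{-2}g'^2+Vg^2-2g\rangle$. It solves (5), and it is smooth and even. Since $V\ge n$, truncation to $[0,1/n]$ does not increase the functional. Hence
$$
0\le g\le 1/n.\tag{6}
$$

Define
$$
y=\frac p4\big(x^2-2-\eta gY\big),\qquad v_\varepsilon=1+\varepsilon x+\varepsilon^2y,\qquad G=\frac1{n+1}+\langle r^2g\rangle .\tag{7}
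$$
The functions $x,y\in H$ are smooth and bounded. By (4), and since $p(n+2)=2n(p-1)$,
$$
(A-n)y=\tfrac12n(p-1)x^2.
$$
Testing (5) with $r^2$ gives $(n+2)\langle r^2g\rangle+\eta\langle g\rangle=\langle r^2\rangle=\frac n{n+1}$. Thus $(n+2)G=2-\eta\langle g\rangle$, and (6) yields $\frac1{n+1}\le G\le\frac2{n+2}$.

**Lemma 2.** *As $\varepsilon\to0$,*
$$
\|R'(v_\varepsilon)\|=O(|\varepsilon|^3),\qquad R(v_\varepsilon)=1+K\varepsilon^4+O(\varepsilon^6),
$$
$$
\|T'(v_\varepsilon)\|=O(|\varepsilon|),\qquad T(v_\varepsilon)=\lambda\varepsilon^2+O(\varepsilon^4),
$$
*where $\lambda=(p-2)\gamma=\frac{p^2-4}{2p}$ and*
$$
K=\frac{p(p-1)(p-2)}{2(d+2)}\,(n-d)\,G.\tag{8}
$$

*Proof.* Since $x$ and $y$ are bounded, $R(v_\varepsilon)$ and $T(v_\varepsilon)$ are analytic near $\varepsilon=0$. They are even in $\varepsilon$, by the reflection $\omega\mapsto-\omega$. The claims on $T$ follow from $T'(1)=0$ and $\langle r^{-2}|\nabla_\omega x|^2\rangle=d-1$.

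Let $L=1+\frac{p-2}nA$. Then
$$
L1=1,\qquad Lx=(p-1)x,\qquad Ly=(p-1)y+\tfrac12(p-1)(p-2)x^2 .
$$
These are the first three Taylor coefficients of $v_\varepsilon^{p-1}$. So, uniformly on $\mathcal C$,
$$
e:=Lv_\varepsilon-v_\varepsilon^{p-1}=-(p-1)(p-2)\Big(xy+\frac{p-3}6x^3\Big)\varepsilon^3+O(\varepsilon^4).
$$
Differentiating the quotient $R$ gives
$$
R'(v_\varepsilon)h=\frac2{\langle v_\varepsilon^p\rangle^{2/p}}\Big(\langle eh\rangle-\frac{\langle ev_\varepsilon\rangle}{\langle v_\varepsilon^p\rangle}\langle v_\varepsilon^{p-1}h\rangle\Big),
$$
so $\|R'(v_\varepsilon)\|=O(|\varepsilon|^3)$.

Now take $h=\partial_\varepsilon v_\varepsilon=x+2\varepsilon y$. Since $\langle x\rangle=0$, we have $\langle v_\varepsilon^{p-1}h\rangle=O(\varepsilon)$. Therefore $\frac d{d\varepsilon}R(v_\varepsilon)=2\langle ex\rangle+O(\varepsilon^4)$. Integrating and using evenness gives the expansion of $R$, with
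$$
K=-\frac{(p-1)(p-2)}2\Big\langle x^2y+\frac{p-3}6x^4\Big\rangle .
$$

The elementary formulas $\int r^{m+2}dt=\frac m{m+1}\int r^mdt$ and $\int\omega_1^4\,d\omega=\frac3{d(d+2)}$ give
$$
\langle x^2\rangle=\frac n{n+1},\qquad \langle x^4\rangle=\frac{3d}{d+2}\,\frac{n(n+2)}{(n+1)(n+3)},\qquad \eta\langle Y^2\rangle=\frac{4(n-d)}{d+2}.
$$
Since $5p-6=2p(n+3)/n$,
$$
\begin{aligned}
\Big\langle x^2y+\frac{p-3}6x^4\Big\rangle
&=\frac{5p-6}{12}\langle x^4\rangle-\frac p2\langle x^2\rangle-\frac p4\,\eta\langle Y^2\rangle\langle r^2g\rangle\\
&=\frac{p}{2(n+1)}\Big(\frac{d(n+2)}{d+2}-n\Big)-\frac{p(n-d)}{d+2}\langle r^2g\rangle\\
&=-\frac{p(n-d)}{d+2}\,G .
\end{aligned}
$$
This proves (8). ∎

## 4. Proof of Theorem A

Let $p<2^*$, so that $K>0$, and let $\delta>0$. Put $\alpha=\lambda/(2K\mu_0)$. By (8), the constants in Theorem A are $c=2\alpha/(p\mu_0)$ and $k=K\alpha^2$. Using (2) and Lemma 2, and completing the square,
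$$
R_\mu(v_\varepsilon)=1-k\delta^2+K(\varepsilon^2-\alpha\delta)^2+O\big((\varepsilon^2+\delta)^3\big),\qquad 
\|R_\mu'(v_\varepsilon)\|^2=O\big((\varepsilon^2+\delta)^3\big).\tag{9}
$$

**The expansion.** Define
$$
\psi(s,\omega)=\tfrac{p\mu}2\,U_\mu(s)\,y(\beta s,\omega).\tag{10}
$$
It is smooth, and it decays exponentially because $y$ is bounded. We have $u_{(\mu)}=U_\mu v_\varepsilon$ with $\varepsilon^2=\frac{p\mu}2c\delta=\alpha\delta+O(\delta^2)$. So (9) gives the expansion of $Q_\mu[u_{(\mu)}]$.

**Minimality.** Let $u=U_\mu v\in B$. If $B$ and $\delta$ are small, then $v$ is close to $1$ in $H$. We first use the invariances of $Q_\mu$ to arrange that
$$
v=v_\varepsilon+h,\qquad h\in W,\qquad |\varepsilon|+\|h\|\ \text{small}.
$$

1. Translate $u$ by $\sigma$ in the variable $t$. The resulting value of $\langle vz\rangle$ is continuous in $\sigma$. When $u=U_\mu$, it vanishes at $\sigma=0$ with derivative $-\frac{n-2}2\langle z^2\rangle\ne0$. By the intermediate value theorem, for $u$ near $U_\mu$ a small translation achieves $\langle vz\rangle=0$.
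2. Rotate so that $\langle v\,r\omega_i\rangle=0$ for $i\ge2$.
3. Choose the small $\varepsilon$ for which $\langle vx\rangle/\langle v\rangle=\varepsilon\langle x^2\rangle/(1+\varepsilon^2\langle y\rangle)$. The right side is $\langle v_\varepsilon x\rangle/\langle v_\varepsilon\rangle$. Then multiply $v$ by a constant so that $\langle v\rangle=\langle v_\varepsilon\rangle$.

Each step keeps $v$ close to $1$. Since $v_\varepsilon$ is even in $t$ and in $\omega_2,\dots,\omega_d$, we obtain $h=v-v_\varepsilon\in W$.

Lemma 1 applies on the segment from $v_\varepsilon$ to $v$, so
$$
R_\mu(v)\ge R_\mu(v_\varepsilon)-\|R_\mu'(v_\varepsilon)\|\,\|h\|+c_0\|h\|^2\ge R_\mu(v_\varepsilon)-\frac{\|R_\mu'(v_\varepsilon)\|^2}{4c_0}.
$$
By (9), with $\zeta=\varepsilon^2-\alpha\delta$,
$$
R_\mu(v)\ge1-k\delta^2+K\zeta^2-C|\zeta|^3-C\delta^3\ge1-k\delta^2-C\delta^3,
$$
because $\zeta$ is small. Since $u_{(\mu)}\in B$ for small $\delta$, Theorem A follows. ∎

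**Comparison with [DE].** At $\mu=\mu_0$, with $U=U_{\mu_0}$, the equation for $y$ reads
$$
\big(-\Delta+\mu_0-(p-1)U^{p-2}\big)\psi=\tfrac12(p-1)(p-2)U^{p-3}\varphi^2 .
$$
This is the equation for the corrector in [DE, §3.2]. Both correctors are even in $s$ and contain only harmonics of degrees $0$ and $2$, so they agree.

Hypothesis (H) says that the coefficient of $\varepsilon^4$ in $Q_{\mu_0}[U+\varepsilon\varphi+\varepsilon^2\psi]/Q_{\mu_0}[U]$ is nonzero. The constant $c_{p,d}$ is defined in [DE] as $(p^2-4)/8$ divided by that coefficient. By Lemma 2 the coefficient is $(p\mu_0/2)^2K$. Thus the two constants agree, and (H) holds if and only if $p<2^*$.

As in [DE], $\varphi$ and $\psi$ vary with $\mu$. Freezing them at $\mu_0$ changes $u_{(\mu)}$ by $O(\delta^{3/2})$ in $H^1$. By the gradient bound in (9), this changes $Q_\mu$ by $O(\delta^3)$, so Theorem A holds with either convention.

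## 5. Proof of Theorem B

Write $\rho=\mu+\tau=Q_\mu/\nu$. For every $u$ we have the identities
$$
Q_{\mu+\sigma}[u]=Q_\mu[u]+\sigma\,\nu[u],\tag{11}
$$
$$
\Lambda^\theta=\mu-(1-\theta)\rho,\qquad J^\theta=\theta^\theta Q_\mu\,\rho^{\theta-1}.\tag{12}
$$

**The value of $\rho$.** Let $F(\mu)=Q_\mu[U_\mu](1-k\delta^2)$. Suppose that $u\in B$ satisfies $Q_\mu[u]=F(\mu)+O(\delta^3)$, as $u_{(\mu)}$ does. For $|\sigma|\le\delta/2$, Theorem A at $\mu+\sigma$ and (11) give
$$
\sigma\nu[u]\ge F(\mu+\sigma)-F(\mu)-C\delta^3\ge\sigma F'(\mu)-C(\sigma^2+\delta^3).
$$
Taking $\sigma=\pm\delta^{3/2}$ yields $\nu[u]=F'(\mu)+O(\delta^{3/2})$. Hence
$$
\frac1\rho=\frac{F'(\mu)}{F(\mu)}+O(\delta^{3/2})=\frac\gamma\mu-2k\delta+O(\delta^{3/2}).\tag{13}
$$

Now take $u=u_{(\mu)}=U_\mu v_\varepsilon$. As in Lemma 2, $Q_\mu$ and $\nu$ are analytic in $(\mu,\varepsilon^2)$. Along the branch they therefore extend analytically in $\mu$ across $\mu_0$. So (13) says that
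$$
\rho=\frac\mu\gamma(1+\xi),\qquad \xi=\xi_1\delta+O(\delta^2),\qquad \xi_1=\frac{2k\mu_0}\gamma,\tag{14}
$$
with $\xi$ analytic. Since $\tau=\rho-\mu$, this gives the formula for $\tau'(\mu_0)$. The first formula in (1) then follows from $(\Lambda^\theta)'=\theta-(1-\theta)\tau'$.

**Comparison of the branches.** Put $a=1-\theta$ and $b=\theta-\frac1n\in(0,1)$, so that $a+b=\gamma$. By (12),
$$
\Lambda^\theta=\frac\mu\gamma(b-a\xi),\qquad \gamma\,(\Lambda^\theta)'(\mu_0)=b-a\mu_0\xi_1 .
$$
Since $U_\mu$ is a critical point of $Q_\mu$, we have $\nu[U_\mu]=\frac d{d\mu}Q_\mu[U_\mu]$. Thus $\rho=\mu/\gamma$ on the symmetric branch. There $\Lambda^\theta=b\mu/\gamma$ and $J^\theta=\mathrm{const}\cdot\mu^b$, so $j(\Lambda)=\mathrm{const}\cdot\Lambda^b$.

For $u_{(\mu)}$, (12) now gives the exact identity
$$
\frac{J^\theta}{j(\Lambda^\theta)}=\frac{Q_\mu[u_{(\mu)}]}{Q_\mu[U_\mu]}\,(1+\xi)^{-a}\Big(1-\frac ab\,\xi\Big)^{-b}.\tag{15}
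$$
In its logarithm the terms linear in $\xi$ cancel, leaving
$$
-k\delta^2+\frac{a\gamma}{2b}\,\xi_1^2\delta^2+O(\delta^3)=-\frac kb\,(b-a\mu_0\xi_1)\,\delta^2+O(\delta^3).
$$
This proves (1), which gives the relative position of the two branches in both cases.

Finally, let $\theta>\vartheta_2$. Then $(\Lambda^\theta)'(\mu_0)>0$, so $J^\theta$ is locally an analytic function of $\Lambda$. By (1), at the bifurcation point it has the same value and slope as $j$, and a smaller second derivative. Since $j'>0>j''$, it is increasing and concave nearby. ∎

## 6. Proof of Theorem C

Optimizing over dilations shows that on $\mathbb R^d$, with the measure above, the infimum of $Q_\mu$ is $S\mu^{1-\vartheta}$, where $S^{-1}=\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}\mathsf K_{\rm GN}$.

On the cylinder, $q(\mu):=\inf Q_\mu\sim S\mu^{1-\vartheta}$. This is due to Catrina and Wang [CW]; here is the standard localization proof. For the upper bound, rescale a compactly supported function by $\sqrt\mu$ in normal coordinates.

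For the lower bound, fix $\varepsilon>0$. Choose a smooth partition $\sum\chi_i^2=1$ with $\sum|\nabla\chi_i|^2\le M$, subordinate to charts so small that the Euclidean inequality holds in each with constant $(1-\varepsilon)S$. The triangle inequality in $L^{p/2}$ gives $\|u\|_p^2\le\sum\|\chi_iu\|_p^2$. Therefore
$$
(1-\varepsilon)S\mu^{1-\vartheta}\|u\|_p^2\le\sum_i\big(\|\nabla(\chi_iu)\|_2^2+\mu\|\chi_iu\|_2^2\big)\le\Big(1+\frac M\mu\Big)\big(\|\nabla u\|_2^2+\mu\|u\|_2^2\big).
$$
Letting $\mu\to\infty$ and then $\varepsilon\to0$ proves the claim.

For a minimizer, (11) gives $q((1+\sigma)\mu)/q(\mu)\le1+\sigma\mu/\rho$ for all $\sigma>-1$. The left side tends to $(1+\sigma)^{1-\vartheta}$ as $\mu\to\infty$. Letting $\sigma\to0$ from both sides shows that $\mu/\rho\to1-\vartheta$. By (12),
$$
\Lambda^\theta\sim\frac{\theta-\vartheta}{1-\vartheta}\,\mu,\qquad J^\theta\sim\theta^\theta(1-\vartheta)^{1-\theta}S\,\mu^{\theta-\vartheta},
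$$
which is Theorem C. ∎

## 7. Two by-products

**Both cases of the alternative occur in every dimension.** At $\theta=\vartheta$ we have $a=(n-d)/n$ and $b=(d-1)/n$. By (8) and (14),
$$
\mu_0\xi_1=\frac{\lambda^2}{2K\gamma}=\frac{2(n-1)(n-2)(d+2)}{n^2(n-d)(2-\eta\langle g\rangle)} .
$$
So $\vartheta_2-\vartheta$, which has the sign of $a\mu_0\xi_1-b$, has the sign of
$$
(n-d)\big(3n-2+n^2\langle g\rangle\big)-4(n-1).
$$
By (6), it follows that $\vartheta_2>\vartheta$ if $n\ge d+\frac43$, and $\vartheta_2<\vartheta$ if $d<n\le d+\frac45$. For $d=5$, any transition therefore lies in $\frac{38}{13}<p<\frac{58}{19}$. This agrees with the numerical value $p\approx3.001$ in [DE].

**True minimizers give the same $\vartheta_2$.** This question was left open in [DE]. Here, and only here, we use an external result. For $2<p<2^*$, every minimizing sequence of $Q_{\mu_0}$ has a subsequence converging to $U_{\mu_0}$ in $H^1$, after translations and multiplication by constants. This combines [CW] and [DEL]; see [FP, Proposition 2].

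Let $u_\mu$ minimize $Q_\mu$, with $\mu\downarrow\mu_0$. Since $Q_{\mu_0}[u_\mu]\le Q_\mu[u_\mu]\le Q_\mu[U_\mu]$, we may assume that $u_\mu\in B$ for small $\delta$. Theorem A and (13) then give
$$
Q_\mu[u_\mu]=Q_\mu[u_{(\mu)}]+O(\delta^3),\qquad \tau[u_\mu]=\tau[u_{(\mu)}]+O(\delta^{3/2}).
$$
So $\tau$ has the same right derivative at $\mu_0$ along both families.
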